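# The graph complement conjecture holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Graph Complement Conjecture (2006) asserts that the minimum ranks of an $n$-vertex graph and its complement sum to at most $n+2$. The bounds previously known for all graphs exceed this by a term linear in $n$. We prove that the sum is at most $n+o(n)$ for every graph. The leading term is best possible.

## 1. Introduction

For a simple graph $G$ on $n$ vertices, let $\mathcal S(G)$ be the set of real symmetric matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The *minimum rank* $\operatorname{mr}(G)$ is the least rank of a matrix in $\mathcal S(G)$. The *maximum nullity* $M(G)=n-\operatorname{mr}(G)$ is the largest possible multiplicity of an eigenvalue of such a matrix.

Two central conjectures about these parameters came out of a 2006 AIM workshop (see [1, 2]). The Delta Conjecture, that $M(G)$ is at least the minimum degree, was recently proved by Hall [6]. The other is the following.

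**Graph Complement Conjecture.** Every graph on $n$ vertices satisfies $\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le n+2$.

Paths on $n\ge4$ vertices attain equality.

**Previous results.** The conjecture is known for special classes, such as $k$-trees [11] and various joins [1]. The average of the sum over all labelled graphs is at most $n+O(\sqrt{n\log n})$ [7]. For arbitrary graphs with $n\ge 4$, Barioli, Fallat, Gupta and Li [2] proved
$$\operatorname{mr}(G)+\operatorname{mr}(\overline G)<\bigl(1+1/\sqrt2\bigr)n+1 .$$
Their degeneracy argument, which Hall's theorem makes unconditional, gives $\sqrt2\,n+O(1)$. One can reach $4n/3+O(1)$ by also using the elementary bound $\operatorname{mr}(\overline G)\le 2d+2$ for $d$-degenerate $G$. I know of no better bound valid for all graphs.

Finding the best coefficient of $n$ was itself a problem of the workshop [2, Problem 2]. We show that asymptotically it is $1$.

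**Theorem 1.** *There is an absolute constant $C$ such that, if $0<\delta<1/2$ and $n\ge\exp^{(5)}(C/\delta)$, then every graph $G$ on $n$ vertices satisfies*
$$\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le(1+16\delta)\,n .$$
*Here $\exp^{(5)}$ is the five-fold iterated exponential. Consequently*
$$\max_{|V(G)|=n}\bigl(\operatorname{mr}(G)+\operatorname{mr}(\overline G)\bigr)=n+o(n),\qquad \min_{|V(G)|=n}\bigl(M(G)+M(\overline G)\bigr)=n-o(n).$$

We do not prove the exact bound $n+2$.

**Outline.** Semidefinite programming duality gives two matrices with complementary supports whose ranks sum to at most $n$. The difficulty is that entries required to be nonzero may vanish. We deal with this in three steps.

1. We introduce a *robust rank* $R(G)\ge\operatorname{mr}(G)+\operatorname{mr}(\overline G)$, which tolerates small perturbations. Duality and a fixed point theorem bound $R(G)$ when $G$ has a suitable block structure (Sections 2 and 3).
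2. Deaett and Young [5] study *immutable triangles*, the triangular submatrices of the pattern of a graph that avoid the diagonal. These give lower bounds on minimum rank. We use them for upper bounds: a graph can be compressed along an entire triangle, however large, at a cost of only $2$ in robust rank (Section 4).
3. After at most $\delta n$ such operations, the graph has the required block structure (Section 5).

Robust rank plays the role of the Strong Arnold Property in Colin de Verdière's theory [3]. The compression is due to Kelmans [9], and Csikvári [4] used it for a Nordhaus–Gaddum problem on the spectral radius. The only outside results used in the proof are semidefinite duality, Kakutani's fixed point theorem and Ramsey's theorem.

**Notation.** All graphs have the same vertex set $V$, with $|V|=n$. Open and closed neighbourhoods are written $N(x)$ and $N[x]$. The space $\mathrm{Sym}$ of real symmetric matrices indexed by $V$ carries the inner product $\langle X,Y\rangle=\operatorname{tr}XY$ and the operator norm $\|\cdot\|$. A *position* is an unordered pair $xy$ of vertices, where $x=y$ is allowed. Edges and nonedges always have distinct ends. We write $\mathcal S^*(G)$ for the set of matrices in $\mathcal S(G)$ whose diagonal entries are all nonzero.

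## 2. Robust rank

For nonempty sets $\mathcal A,\mathcal B\subseteq\mathrm{Sym}$, let $R(\mathcal A,\mathcal B)$ be the least $r$ for which there are a compact set $K\subseteq\mathcal A\times\mathcal B$ and a number $\rho>0$ with the following property:

> For all continuous maps $\Delta_1,\Delta_2:K\to\mathrm{Sym}$ of norm at most $\rho$ everywhere, some $z=(X,Y)\in K$ satisfies
> $$\operatorname{rank}(X+\Delta_1(z))+\operatorname{rank}(Y+\Delta_2(z))\le r .$$

This quantity is symmetric in $\mathcal A$ and $\mathcal B$. Put $R(G)=R(\mathcal S^*(G),\mathcal S^*(\overline G))$. Taking $\Delta_1=\Delta_2=0$ gives
$$\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le R(G).\tag{1}$$

Write $\mathcal A\to_s\mathcal A'$ if, for every compact $K_1\subseteq\mathcal A$ and every $\varepsilon>0$, there are continuous maps
$$\varphi:K_1\to\mathcal A',\qquad g:K_1\to GL_n(\mathbb R),\qquad h:K_1\to\mathrm{Sym}$$
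such that, for all $X\in K_1$,
$$\|h(X)\|\le\varepsilon\quad\text{and}\quad\operatorname{rank}\Bigl(\varphi(X)-g(X)\bigl(X+h(X)\bigr)g(X)^{\mathsf T}\Bigr)\le s .$$
Thus we may use a small perturbation, a congruence, and a correction of rank at most $s$.

**Lemma 2.** *If $\mathcal A\to_s\mathcal A'$, then $R(\mathcal A',\mathcal B)\le R(\mathcal A,\mathcal B)+s$.*

*Proof.* Let $(K,\rho)$ witness $R(\mathcal A,\mathcal B)$, and let $K_1$ be the projection of $K$ to $\mathcal A$. Choose $\varphi,g,h$ for $\varepsilon=\rho/2$. Put $\Phi(X,Y)=(\varphi(X),Y)$ and $K'=\Phi(K)$. Choose $0<\rho'\le\rho$ with $\rho'\|g^{-1}\|^2\le\rho/2$ on $K_1$.

Let $\Delta_1,\Delta_2$ be continuous on $K'$ with norm at most $\rho'$. On $K$, the maps
$$\widetilde\Delta_1=h+g^{-1}(\Delta_1\circ\Phi)g^{-\mathsf T},\qquad\widetilde\Delta_2=\Delta_2\circ\Phi$$
are continuous and have norm at most $\rho$. Let $z=(X,Y)\in K$ be the point that the definition provides for them. The matrix $\varphi(X)+\Delta_1(\Phi(z))$ differs from $g(X)\bigl(X+\widetilde\Delta_1(z)\bigr)g(X)^{\mathsf T}$ by a matrix of rank at most $s$. So $\Phi(z)$ is the required point of $K'$. ∎

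**Lemma 3.** *For every linear subspace $L\subseteq\mathrm{Sym}$, we have $R(I+L,\,I+L^\perp)\le n$.*

*Proof.* For positive definite $X_0,Y_0$, let $\Sigma(X_0,Y_0)$ be the set of pairs $(X,Y)$ of positive semidefinite matrices such that
$$X\in X_0+L,\qquad Y\in Y_0+L^\perp,\qquad\langle X,Y\rangle=0 .$$
These are the optimal pairs of a semidefinite program and its dual, both strictly feasible. Such pairs exist by strong duality [12, §3].

The two affine conditions give $\langle X-X_0,Y-Y_0\rangle=0$. Under them, the condition $\langle X,Y\rangle=0$ is therefore equivalent to the linear equation
$$\langle X,Y_0\rangle+\langle X_0,Y\rangle=\langle X_0,Y_0\rangle .$$
Hence $\Sigma(X_0,Y_0)$ is convex. If $\|X_0-I\|,\|Y_0-I\|\le1/2$, the same equation gives $\operatorname{tr}X+\operatorname{tr}Y\le9n/2$.

Take $\rho=1/2$ and
$$K=\{(X,Y)\in(I+L)\times(I+L^\perp):\|X\|,\|Y\|\le5n\}.$$
Given $\Delta_1,\Delta_2$, assign to each $z\in K$ the set
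$$\Sigma\bigl(I+\Delta_1(z),\,I+\Delta_2(z)\bigr)-\bigl(\Delta_1(z),\Delta_2(z)\bigr).$$
This is a nonempty convex subset of the compact convex set $K$, and the assignment has closed graph. By Kakutani's theorem [8], some $z=(X,Y)$ belongs to its assigned set. Then $X+\Delta_1(z)$ and $Y+\Delta_2(z)$ are positive semidefinite with inner product zero. Their ranges are orthogonal, so their ranks sum to at most $n$. ∎

## 3. Labellings and patches

A *labelling* consists of a partition $V=T\sqcup B$ and a label $\ell(xy)\in\{0,1,*\}$ for each position, with $\ell(xx)=1$ for $x\in T$ and $\ell(xx)=0$ for $x\in B$. It is *admissible* if every position labelled $*$ has the form $uv$ with $u\in T$ and $v\in B$, and each such position satisfies:

- **(A1)** if $z\in T$ and $\ell(uz)=0$, then $\ell(vz)=0$;
- **(A2)** if $z\in B$ and $\ell(vz)=1$, then $\ell(uz)=1$.

For $i\in\{0,1\}$, let $\mathcal Y_i$ be the set of symmetric matrices that agree with $I$ at every position whose label is not $i$. The positions labelled $*$ are thus unavailable to both $\mathcal Y_0$ and $\mathcal Y_1$.

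**Lemma 4.** *For an admissible labelling, $R(\mathcal Y_1,\mathcal Y_0)\le n$.*

*Proof.* Let $L$ be the space of matrices supported on positions labelled $1$. Then $I+L=\mathcal Y_1$, and $I+L^\perp$ consists of the matrices that agree with $I$ at those positions. By Lemmas 2 and 3, it suffices to show that $I+L^\perp\to_0\mathcal Y_0$.

For $v\in B$ put $U(v)=\{u\in T:\ell(uv)=*\}$. Given $Y\in I+L^\perp$, let $\Gamma$ have entries $\Gamma_{vu}=Y_{vu}$ for $v\in B$ and $u\in U(v)$, and zeros elsewhere. Since $\Gamma^2=0$, the matrix $I-\Gamma$ is invertible. It depends continuously on $Y$. We check that
$$W=(I-\Gamma)Y(I-\Gamma)^{\mathsf T}$$
lies in $\mathcal Y_0$. On $T\times T$ it agrees with $Y$, so two cases remain.

First let $v\in B$ and $z\in T$, with $\ell(vz)\ne0$. By (A1), every $u\in U(v)$ has $\ell(uz)=1$, so $Y_{uz}=I_{uz}$. Therefore
$$W_{vz}=Y_{vz}-\sum_{u\in U(v)}Y_{vu}I_{uz}.$$
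If $\ell(vz)=1$, both terms vanish. If $\ell(vz)=*$, they cancel.

Now let $v,z\in B$, with $\ell(vz)=1$. The entry $W_{vz}$ is a linear combination of $Y_{vz}$ and the entries $Y_{uz},Y_{vu'},Y_{uu'}$ with $u\in U(v)$ and $u'\in U(z)$. By (A2), $\ell(uz)=\ell(vu')=1$. In particular $u\ne u'$. Applying (A1) to the position $u'z$ and the vertex $u$ gives $\ell(uu')=1$. All these entries of $Y$ are therefore zero, and $W_{vz}=0$. ∎

A *patch of cost $d$* in a graph $H$, where $d$ is a positive integer, is a pair $(P,Q)$ of vertex sets such that
$$|P\setminus N_H[q]|<d\qquad\text{for every }q\in Q .$$
The sets $P$ and $Q$ may overlap. The patch *covers* all positions $pq$ with $p\in P$ and $q\in Q$, including nonedges and diagonal positions.

**Lemma 5.** *Suppose patches of $H$ of total cost $s$ cover a set $F$ of positions. Let $\mathcal Y$ be the set of symmetric matrices that agree with $I$ outside $F$. Then $\mathcal Y\to_{2s}\mathcal S^*(H)$.*

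*Proof.* Enlarging $F$ enlarges $\mathcal Y$, so we may assume that $F$ is the set of all covered positions.

For each patch $(P,Q)$, of cost $d$, choose a subspace of $\mathbb R^P$ of dimension at most $d$ in which any $d$ or fewer coordinates can be prescribed arbitrarily. For example, evaluate the polynomials of degree less than $d$ at $|P|$ distinct reals. Consider the matrices $Z+Z^{\mathsf T}$, where $Z$ is supported on $Q\times P$ and has all its rows in this subspace. They form a linear space of matrices of rank at most $2d$. Let $\mathcal Z$ be the sum of these spaces over all patches. Every member of $\mathcal Z$ is supported on $F$ and has rank at most $2s$.

Let $f=pq$ be covered by $(P,Q)$. Choose $Z$ whose only nonzero row is row $q$, with value $1$ at $p$ and value $0$ on $P\setminus(N_H[q]\cup\{p\})$. This prescribes at most $d$ coordinates. The matrix $Z_f=Z+Z^{\mathsf T}\in\mathcal Z$ vanishes at every nonedge of $H$ other than $f$. Its entry at $f$ is $1$ if $p\ne q$ and $2$ if $p=q$.

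Let $F_0$ be the set of nonedges of $H$ in $F$. A generic linear combination $Z^\circ$ of the matrices $Z_f$ with $f\in F\setminus F_0$ vanishes at all nonedges and is nonzero throughout $F\setminus F_0$. Let $A$ be the adjacency matrix of the edges of $H$ outside $F$. For $X$ in a compact subset of $\mathcal Y$, put
$$\varphi(X)=X+\tau A+\Bigl(\lambda Z^\circ-\sum_{f\in F_0}X_fZ_f\Bigr),$$
where $\tau>0$ is as small as we wish.

This matrix vanishes at every nonedge. Outside $F$, it equals $\tau$ on edges and $1$ on the diagonal. For a sufficiently large constant $\lambda$, it is nonzero throughout $F\setminus F_0$. Hence $\varphi(X)\in\mathcal S^*(H)$. The bracket lies in $\mathcal Z$, so we may take $g=I$ and $h=\tau A$. ∎

Lemmas 2, 4 and 5 combine to give the following criterion.

**Proposition 6.** *Suppose there is an admissible labelling whose positions labelled $1$ are covered by patches of $G$ and whose positions labelled $0$ are covered by patches of $\overline G$. If all these patches have total cost $s$, then $R(G)\le n+2s$.* ∎

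## 4. Compression along ladders

For distinct vertices $u,v$, the *compression* $G_{uv}$ is obtained by replacing the edge $vz$ by $uz$ for every $z\in N(v)\setminus N[u]$. This operation neither depends on nor changes the adjacency of $uv$, or of any pair disjoint from $\{u,v\}$. It also satisfies
$$\overline{G_{uv}}=(\overline G)_{vu}.\tag{2}$$

**Lemma 7.** *If $uv$ is an edge of $H$, then $\mathcal S^*(H_{uv})\to_0\mathcal S^*(H)$.*

*Proof.* Let $X$ range over a compact subset of $\mathcal S^*(H_{uv})$. Its entries on the edges and the diagonal are then bounded, and bounded away from zero.

Fix a small $\tau>0$. Let $h$ have entries $h_{vz}=h_{zv}=\tau X_{uz}$ for $z\in N_H(v)\setminus N_H[u]$, and zeros elsewhere. Then $\|h\|=O(\tau)$. Let $g$ agree with $I$, except that $g_{uv}=-1/\tau$ and $g_{vv}=1/\tau$. Put $W=g(X+h)g^{\mathsf T}$.

Outside rows and columns $u$ and $v$, the matrices $W$ and $X$ agree. For $z\notin\{u,v\}$ the entries are as follows.

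| Neighbours of $z$ in $H$ among $u,v$ | $W_{uz}$ | $W_{vz}$ |
|---|---|---|
| neither | $0$ | $0$ |
| $u$ only | $X_{uz}$ | $0$ |
| $v$ only | $0$ | $X_{uz}$ |
| both | $X_{uz}-X_{vz}/\tau$ | $X_{vz}/\tau$ |

Finally, each of $\tau^2W_{uu}$, $-\tau^2W_{uv}$ and $\tau^2W_{vv}$ equals $X_{vv}+O(\tau)$, uniformly in $X$. So $W\in\mathcal S^*(H)$ for all sufficiently small $\tau$. ∎

A pair is an edge in only one of $G$ and $\overline G$, so Lemma 7 applies to only one of them. The next definition lets us pay for many pairs at once in the other.

A *ladder of length $t$* for $G$ is a sequence $\Lambda=(u_1,v_1,\dots,u_t,v_t)$ of distinct vertices such that, in one of the two graphs $G$ and $\overline G$,

- every pair $u_iv_i$ is an edge, and
- every pair $u_jv_i$ with $i<j$ is a nonedge.

In the language of [5], this is an immutable triangle of $G$ or of $\overline G$. The pairs $u_iv_i$ are the *rungs*. Let $G^\Lambda$ be obtained from $G$ by compressing at $(u_1,v_1),\dots,(u_t,v_t)$ in turn.

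**Proposition 8.** *For every ladder $\Lambda$, we have $R(G)\le R(G^\Lambda)+2$.*

*Proof.* Write $\{G,\overline G\}=\{H,J\}$, where the rungs are edges of $H$. Let $H'$ and $J'$ be the corresponding members of $\{G^\Lambda,\overline{G^\Lambda}\}$. By (2), they arise from $H$ and $J$ by compressing at the rungs, in one direction or the other.

The rungs are disjoint, so they remain edges throughout the compressions of $H$. Lemma 7 gives a chain
$$\mathcal S^*(H')\to_0\cdots\to_0\mathcal S^*(H).$$
Let $J_+$ and $J'_+$ be obtained from $J$ and $J'$ by adding the rungs as edges. The compressions that turn $J$ into $J'$ also turn $J_+$ into $J'_+$. We claim that
$$\mathcal S^*(J')\to_0\mathcal S^*(J'_+)\to_0\cdots\to_0\mathcal S^*(J_+)\to_2\mathcal S^*(J).$$
For the first arrow, put a small nonzero constant at each rung. The middle arrows are Lemma 7.

For the last arrow, let $X$ range over a compact subset of $\mathcal S^*(J_+)$. With $\mathbf e_x$ denoting the standard basis vectors, put
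$$\xi=-\sum_{j}\tau^{-j}X_{u_jv_j}\,\mathbf e_{u_j},\qquad\zeta=\sum_i\tau^i\,\mathbf e_{v_i}.$$
Adding $\xi\zeta^{\mathsf T}+\zeta\xi^{\mathsf T}$ to $X$ changes the entry at $u_jv_i$ by $-\tau^{i-j}X_{u_jv_j}$ and changes nothing else. There are three cases.

- If $i=j$, the entry becomes zero.
- If $i<j$, then $u_jv_i$ is an edge of $J$, and the new entry is nonzero for small $\tau$.
- If $i>j$, the change is $O(\tau)$. We undo these changes with a perturbation $h$ of norm $O(\tau)$.

The resulting matrix lies in $\mathcal S^*(J)$, which proves the claim. Now apply Lemma 2 along both chains. ∎

Fix $0<\delta<1/2$, and put $\Psi(G)=\sum_x\deg(x)^2$. Call $G$ *stable* if
$$\Psi(G^\Lambda)<\Psi(G)+n^2/\delta\qquad\text{for every ladder }\Lambda .$$

**Corollary 9.** *For every graph $G$ there is a stable graph $G'$ with $R(G)\le R(G')+2\delta n$.*

*Proof.* While the graph is not stable, compress along a ladder that raises $\Psi$ by at least $n^2/\delta$. Since $0\le\Psi\le n^3$, this happens at most $\delta n$ times. Apply Proposition 8 at each step. ∎

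## 5. The structure of stable graphs

In this section $G$ is stable and $n$ is sufficiently large in terms of $\delta$. Section 6 quantifies this.

Put $a(x,y)=1$ if $xy$ is an edge of $G$, and $a(x,y)=0$ otherwise. A pair $xy$ is *$\eta$-far* if
$$|N(x)\setminus N(y)|\ge\eta n\quad\text{and}\quad|N(y)\setminus N(x)|\ge\eta n .$$
Put $t(\eta)=\lceil2/(\delta\eta^2)\rceil$. We shall use three values $\eta_0,\eta_1,\eta_2$ of $\eta$, each depending only on $\delta$.

**Lemma 10.** *Let $t=t(\eta)$, and suppose $n\ge4t/\eta$.*

1. *No ladder of length $t$ has all its rungs $\eta$-far.*
2. *If $P$ and $Q$ are disjoint and every pair between them is $\eta$-far, then the vertices of $P$ have fewer than $4^t$ distinct neighbourhoods in $Q$.*

*Proof.* For part 1, consider one compression at $(u,v)$. Put $p=|N(u)\setminus N[v]|$ and $q=|N(v)\setminus N[u]|$. The degree of $u$ rises by $q$, the degree of $v$ falls by $q$, and the other degrees are unchanged. Since $\deg u-\deg v=p-q$, the value of $\Psi$ rises by $2pq$.

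When we reach a rung of a ladder, the earlier compressions have not changed its adjacencies to vertices outside the ladder. If the rung was $\eta$-far, we therefore still have $p,q\ge\eta n-2t\ge\eta n/2$. So $t$ such rungs raise $\Psi$ by at least $t\eta^2n^2/2\ge n^2/\delta$, contradicting stability.

Part 2 is a standard halving argument. Suppose $P_0\subseteq P$ consists of $2^{2t}$ vertices with distinct neighbourhoods in $Q$. For $i=1,\dots,2t$, choose $v_i\in Q$ with both a neighbour and a non-neighbour in $P_{i-1}$. Let $P_i$ be a largest one of the two classes into which $v_i$ splits $P_{i-1}$, and choose $u_i$ in the other class.

The chosen vertices are distinct, and $a(u_j,v_i)\ne a(u_i,v_i)$ whenever $i<j$. Some $t$ indices share the same value of $a(u_i,v_i)$. They form a ladder, contradicting part 1. ∎

Call a nonempty set $P$ *dense* if $|P\setminus N(x)|\le\delta|P|$ for all $x\in P$. Call it *sparse* if $|P\cap N(x)|\le\delta|P|$ for all $x\in P$. The next lemma is an analogue, for stable graphs, of a theorem of Rödl [10].

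**Lemma 11.** *There is $c=c(\delta)>0$ such that every set $U$ of at least $\delta n$ vertices contains a dense or sparse set of size at least $cn$.*

*Proof.* Put
$$s=\lceil8/\delta\rceil,\quad r=4^s,\quad\beta=\frac{\delta}{24},\quad\eta_0=\frac{\beta\delta}{12r^2},\quad t=t(\eta_0),\quad c=\frac{\eta_0\delta}{4}\Bigl(\frac\delta2\Bigr)^t,$$
and let $m=\lceil cn\rceil\le2cn$. Suppose $U$ contains no set of the required kind. A *cluster* is a set $C$ of exactly $m$ vertices that has a *centre* $w\in V$, meaning that $|N(x)\triangle N(w)|\le3\eta_0n$ for all $x\in C$.

*Step 1: every $U'\subseteq U$ with $|U'|\ge\delta n/2$ contains a cluster.*

Suppose $U'$ contains none. By pigeonhole, choose $U_0\subseteq U'$ with $|U_0|\ge\eta_0\delta n/4$ in which any two vertices have degrees differing by at most $\eta_0n$. If two vertices of $U_0$ are not $\eta_0$-far, their neighbourhoods differ in at most $3\eta_0n$ vertices.

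Let $1\le i\le t$, and suppose we have $U_{i-1}\subseteq U_0$ with $|U_{i-1}|\ge(\delta/2)^{i-1}|U_0|$. Some $v_i\in U_{i-1}$ satisfies
$$|U_{i-1}\cap N(v_i)|>\tfrac\delta2|U_{i-1}|\quad\text{and}\quad|U_{i-1}\setminus N(v_i)|>\tfrac\delta2|U_{i-1}|.$$
Otherwise at least half the vertices of $U_{i-1}$ would fail the same inequality, and they would form a sparse or dense set of size at least $cn$.

The vertex $v_i$ has at least $m$ neighbours in $U_{i-1}$. These contain no cluster with centre $v_i$, so one of them, $u_i$, is $\eta_0$-far from $v_i$. Put $U_i=U_{i-1}\setminus N(v_i)$ and continue.

The chosen vertices are distinct, because $u_i\notin U_i$ and $v_i$ has no neighbour in $U_i$. After $t$ steps they form a ladder contradicting Lemma 10(1).

*Step 2: combining clusters.*

By Step 1, $U$ contains disjoint clusters $C_1,\dots,C_k$ with $km\ge\delta n/2$. In particular $k\ge\delta/(4c)\ge r$. Let $w_i$ be a centre of $C_i$, and let $\epsilon_{ij}$ be the fraction of pairs $(x,y)\in C_i\times C_j$ with $a(x,y)\ne a(w_i,y)$. For each $i$,
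$$\sum_j\epsilon_{ij}\le\frac{3\eta_0n}{m}\le\frac{6\eta_0k}{\delta}.$$
So the mean of $\epsilon_{ij}$ over $i\ne j$ is at most $12\eta_0/\delta=\beta/r^2$. Averaging over sets of $r$ clusters, we find $r$ clusters among which $\epsilon_{ij}\le\beta$ for all $i\ne j$.

For two of these clusters, $a(w_i,y)=a(w_j,x)$ for all but a fraction $2\beta$ of the pairs $(x,y)\in C_i\times C_j$. Fixing a suitable $x$ shows that $a(w_i,\cdot)$ is constant on all but a fraction $2\beta$ of $C_j$. Hence $a$ is constant on all but a fraction $3\beta$ of $C_i\times C_j$.

By Ramsey's theorem, there are $s$ clusters all of whose pairs have the same constant $b\in\{0,1\}$. Let $D$ be their union. The fraction of pairs $(x,y)\in D\times D$ with $a(x,y)\ne b$ is at most $1/s+3\beta\le\delta/4$. Therefore at least half the vertices $x\in D$ have at most $\delta|D|/2$ such partners $y$. These vertices form a dense or sparse set of size at least $sm/2\ge cn$, a contradiction. ∎

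**Proposition 12.** *The graph $G$ has an admissible labelling and patches as in Proposition 6, of total cost at most $7\delta n$.*

*Proof.* **Parts.** By Lemma 11, we can cover all but at most $\delta n$ vertices by disjoint *parts*, each dense or sparse and of size at least $cn$. Let $T_1$ be the union of the dense parts and $B_1$ the union of the sparse parts. Write $P(x)$ for the part containing $x$.

A vertex $y$ *fits* a dense part $P$ if $|P\setminus N(y)|\le2\delta|P|$. It *fits* a sparse part $P$ if $|P\cap N(y)|\le2\delta|P|$. Every vertex fits its own part. Put $\eta_1=\delta c$. If $y$ does not fit $P(x)$, then
$$|N(x)\setminus N(y)|\ge\eta_1n\ \text{ when }x\in T_1,\qquad|N(y)\setminus N(x)|\ge\eta_1n\ \text{ when }x\in B_1.\tag{3}$$
Call a pair inside $T_1$ or inside $B_1$ *loose* if neither vertex fits the other's part. By (3), loose pairs are $\eta_1$-far.

**Cells.** The *first type* of $x\in T_1\cup B_1$ records $P(x)$ and the set of parts that $x$ fits. There are at most $k_1=\lceil c^{-1}2^{1/c}\rceil$ first types. Whether a pair is loose depends only on the first types of its ends, and the ends of a loose pair have different first types.

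Split each first type according to the neighbourhoods of its vertices in all the first types with which it forms loose pairs. By Lemma 10(2), this gives at most $k_2=k_14^{k_1t(\eta_1)}$ *cells*. Write $Z(x)$ for the cell containing $x$. By construction,
$$\text{if }xy\text{ is loose, then }a\text{ is constant on }Z(x)\times Z(y).\tag{4}$$

Put $\theta=\delta/(2k_2)$. We use four relations between a vertex $y$ and a cell $Z$:

- $y$ is *complete* to $Z$ if $Z\subseteq N(y)$, and *nearly complete* if $|Z\setminus N(y)|\le\theta|Z|$;
- $y$ is *anticomplete* to $Z$ if $Z\cap N(y)=\emptyset$, and *nearly anticomplete* if $|Z\cap N(y)|\le\theta|Z|$.

A cell is *large* if it has at least $\delta n/k_2$ vertices.

**Exceptional vertices.** Take cells $Z\subseteq T_1$ and $Z'\subseteq B_1$. Let $A\subseteq Z$ consist of the vertices nearly complete to $Z'$, and let $A'\subseteq Z'$ consist of the vertices nearly anticomplete to $Z$. Counting the nonedges and edges between $A$ and $A'$ gives
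$$|A||A'|\le\theta|A||Z'|+\theta|A'||Z|.$$
Hence $|A|\le2\theta|Z|$ or $|A'|\le2\theta|Z'|$. Mark the vertices of one of the sets $A,A'$ for which this bound holds. Over all pairs of cells, at most $2\theta k_2n=\delta n$ vertices are marked.

Let $V_0$ consist of the marked vertices, the vertices in cells that are not large, and the vertices in no part. Then $|V_0|\le3\delta n$. Put
$$T'=T_1\setminus V_0,\qquad B=B_1\setminus V_0,\qquad T=T'\cup V_0 .$$
The parts and cells themselves are left unchanged.

**Domination.** For $u\in T'$ and $v\in B$, say that $u$ *dominates* $v$ if both of the following hold for every large cell $Z$:

- if $v$ is complete to $Z$, then $u$ is nearly complete to $Z$;
- if $u$ is anticomplete to $Z$, then $v$ is nearly anticomplete to $Z$.

Put $\eta_2=\min(\eta_1,\theta\delta/k_2)$. If either condition fails for $Z$, then more than $\theta|Z|$ vertices of $Z$ lie in $N(v)\setminus N(u)$. Thus
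$$\text{if }u\text{ does not dominate }v,\text{ then }|N(v)\setminus N(u)|\ge\eta_2n.\tag{5}$$

**The labelling.** Label each position by the first rule that applies.

- **(a)** A position meeting $V_0$ gets label $1$.
- **(b)** A position inside $T'$ that is not loose gets label $1$. A position inside $B$ that is not loose gets label $0$. This includes the diagonal positions.
- **(c)** A loose pair $xy$ gets label $a(x,y)$.

The remaining positions have the form $uv$ with $u\in T'$ and $v\in B$.

- **(d)** If $u$ is nearly complete to $Z(v)$, the label is $1$. If $v$ is nearly anticomplete to $Z(u)$, the label is $0$. These cannot both occur, since neither vertex is marked.
- **(e)** If $v$ fits $P(u)$, the label is $1$.
- **(f)** If $u$ does not dominate $v$, the label is $a(u,v)$.
- **(g)** Otherwise the label is $*$.

**Admissibility.** Let $uv$ have label $*$, so that $u\in T'$ dominates $v\in B$.

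Suppose $z\in T$ and $\ell(uz)=0$. This label comes from (c), so $z\in T'$ and $Z(z)$ is large. By (4), $u$ is anticomplete to $Z(z)$. Hence $v$ is nearly anticomplete to $Z(z)$, and (d) gives $\ell(vz)=0$. This is (A1).

Suppose $z\in B$ and $\ell(vz)=1$. Again the label comes from (c). By (4), $v$ is complete to the large cell $Z(z)$. Hence $u$ is nearly complete to $Z(z)$, and (d) gives $\ell(uz)=1$. This is (A2).

**Patches.** We cover the positions rule by rule.

*Rule (a).* Use the patch $(V_0,V)$ of $G$. Its cost is at most $1+3\delta n$.

*Rules (b) and (e).* For each part $P$, use the pair $(P,\{y:y\text{ fits }P\})$. Take it as a patch of $G$ if $P$ is dense, and of $\overline G$ if $P$ is sparse. Its cost is at most $1+2\delta|P|$. The total is at most $1/c+2\delta n$.

*Rules (c) and (d).* Pair each cell $Z$ with the set of vertices nearly complete to it, as a patch of $G$. Also pair it with the set of vertices nearly anticomplete to it, as a patch of $\overline G$. These patches cover the positions labelled by (d), and by (4) they cover those labelled by (c). Each costs at most $1+\theta|Z|$. The total is at most $2k_2+\delta n$.

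*Rule (f).* If $uv$ is labelled by (f), then $v$ does not fit $P(u)$ and $u$ does not dominate $v$. By (3) and (5), the pair is $\eta_2$-far.

Let the *second type* of a vertex of $T'\cup B$ record its cell and which of the four relations it has to each cell. There are at most $k_3=k_216^{k_2}$ second types. Whether (f) is the rule used for $uv$ depends only on the second types of $u$ and $v$.

Take second types $P\subseteq T'$ and $Q\subseteq B$ between which (f) is used. By Lemma 10(2), $P$ splits into fewer than $4^{t(\eta_2)}$ classes, each with a single neighbourhood in $Q$. A class $P'$ with neighbourhood $Q'\subseteq Q$ gives a patch $(P',Q')$ of $G$ and a patch $(P',Q\setminus Q')$ of $\overline G$, both of cost $1$. The total cost is at most $2k_3^24^{t(\eta_2)}$.

Altogether the cost is at most
$$6\delta n+\bigl(1+1/c+2k_2+2k_3^24^{t(\eta_2)}\bigr).\tag{6}$$
The bracket depends only on $\delta$, so it is at most $\delta n$ for large $n$. ∎

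## 6. Proof of Theorem 1

Let $G$ be any graph on $n$ vertices, and let $G'$ be the stable graph given by Corollary 9. For $n$ sufficiently large in terms of $\delta$, Propositions 6 and 12 give $R(G')\le n+14\delta n$. By (1),
$$\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le R(G)\le R(G')+2\delta n\le(1+16\delta)n .$$

It remains to check how large $n$ must be. We used three conditions: $n\ge1/c$; $n\ge4t(\eta_i)/\eta_i$ for $i=0,1,2$; and that the bracket in (6) is at most $\delta n$. The definitions give the following bounds in turn.

| Quantities | Upper bound |
|---|---|
| $1/\eta_0,\ t(\eta_0)$ | $\exp(O(1/\delta))$ |
| $1/c,\ 1/\eta_1,\ t(\eta_1)$ | $\exp^{(2)}(O(1/\delta))$ |
| $k_1$ | $\exp^{(3)}(O(1/\delta))$ |
| $k_2,\ 1/\eta_2,\ t(\eta_2)$ | $\exp^{(4)}(O(1/\delta))$ |
| $k_3,\ 4^{t(\eta_2)}$ | $\exp^{(5)}(O(1/\delta))$ |

So $n\ge\exp^{(5)}(C/\delta)$ suffices for an absolute constant $C$. Paths have $\operatorname{mr}(G)+\operatorname{mr}(\overline G)=n+2$, which gives the matching lower bound on the maximum. The statement for $M$ follows from $M(G)=n-\operatorname{mr}(G)$. ∎

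**What remains open.** Our error term is $O(n/\log^{(5)}n)$, where $\log^{(5)}$ is the five-fold iterated logarithm, while the conjecture predicts $2$. The corrections in Lemma 5 and Proposition 8 are indefinite matrices, so the proof does not give the positive semidefinite analogue of Theorem 1.
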